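\documentclass[12pt, a4paper, abstracton, bibliography=totoc]{scrartcl}

\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
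\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{properties}[thm]{Properties}
\numberwithin{equation}{section}

\begin{document}

\title{Strong Novikov conjecture for low degree cohomology: failure in degree three for measured equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}
\begin{abstract}\noindent
Hanke and Schick proved the strong Novikov conjecture for the maximal group C*-algebra on the classes detected by cohomology of degree at most two. We show that this range of degrees is exactly right for \'etale equivalence relations with an invariant probability measure. Their theorem remains true there, and it fails in degree three, already for the maximal C*-algebra and hence for every smaller completion. The counterexample rests on a transfer principle for Kazhdan projections. The corresponding question for discrete groups is not decided here.
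\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is a theorem of Hanke and Schick. For a discrete group $G$ we write $\ch\colon K_*(BG)\to H_*(BG;\IQ)$ for the Chern character and $\Lambda^*(G)$ for the ring generated by the rational cohomology classes of $G$ of degree at most two.

\begin{thmintro}[{\cite{HS}}]\label{thm_HS}
If $h\in K_*(BG)$ satisfies $\langle c,\ch(h)\rangle\neq0$ for some $c\in\Lambda^*(G)$, then the image of $h$ under the assembly map has infinite order in $K_*(C^*_{\max}G)$.
\end{thmintro}

For the higher signatures given by such classes, homotopy invariance goes back to Connes, Gromov and Moscovici \cite{CGM} and to Mathai \cite{Mathai}.

There are two ways in which one can try to improve Theorem~\ref{thm_HS}. The first is to make the C*-algebra smaller. Antonini, Buss, Engel and Siebenand \cite{ABES} did this for finitely presented groups, replacing $C^*_{\max}G$ by the group algebra of any exact correspondence crossed product functor. The reduced algebra cannot be reached in general: OpenAI \cite{OAIred} has recently constructed a finitely generated group in which a class of degree two dies in $K_0(C^*_rG)$.

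The second way is to raise the degree. Without any bound on the degree one arrives at the maximal strong Novikov conjecture, which is untouched by the recent counterexamples (compare \cite{Yu}). In this paper we determine how far the degree can be raised in the setting of measured equivalence relations. This setting is natural for the problem, because the proof of Theorem~\ref{thm_HS} needs only a cocycle, a trace and the universal property of the maximal completion.

Let $\cR$ be a second countable \'etale equivalence relation on a Cantor set $Y$, and let $m$ be an $\cR$-invariant probability measure. The cohomology ring $H^*(\cR)$ is computed from the locally constant real functions on the spaces
\[
\cR^{(k)}=\{(y_0,\ldots,y_k)\colon y_0\sim\cdots\sim y_k\}\subset\cR^k,
\]
with the usual coboundary $\mathrm{d}$ and cup product. We denote by $\Lambda^*(\cR)$ the subring generated by $H^{\le2}(\cR)$. The topological full group $[[\cR]]$ consists of the homeomorphisms of $Y$ whose graph is compact and open in $\cR$; it embeds in the unitary group of $C^*_{\max}\cR$. A homomorphism $\rho\colon\Gamma\to[[\cR]]$ from a countable group therefore gives an index map
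\[
\ind_\rho\colon K_*(B\Gamma)\to K_*(C^*_{\max}\Gamma)\to K_*(C^*_{\max}\cR).
\]
It also gives a linear map $\rho^*\colon H^*(\cR)\to H^*(\Gamma;\IR)$, defined on homogeneous cochains by
\[
(\rho^*c)(g_0,\ldots,g_k)=\int_Yc\big(\rho(g_0)^{-1}y,\ldots,\rho(g_k)^{-1}y\big)\,dm(y).
\]
In these terms the theorem of Hanke and Schick takes the following form.

\begin{thmintro}\label{thm_positive}
If $h\in K_*(B\Gamma)$ satisfies $\langle\rho^*c,\ch(h)\rangle\neq0$ for some $c\in\Lambda^*(\cR)$, then $\ind_\rho(h)$ has infinite order in $K_*(C^*_{\max}\cR)$.
\end{thmintro}

Every countable group acts freely on a Cantor set preserving a probability measure \cite{HM}. Applied to the orbit relation of such an action, Theorem~\ref{thm_positive} gives back Theorem~\ref{thm_HS} for countable groups. Its proof is the known one, and we include it for comparison. Our main result is that the next degree behaves differently.

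\begin{thmintro}\label{thm_main}
There are a second countable \'etale equivalence relation $\cR$ on a Cantor set, an invariant probability measure $m$ of full support, a homomorphism $\iota\colon\IZ^3\to[[\cR]]$ and a class $c\in H^3(\cR)$ such that the fundamental class $h\in K_1(B\IZ^3)$ of the torus satisfies
\[
\langle\iota^*c,\ch(h)\rangle\neq0\qquad\text{and}\qquad\ind_\iota(h)=0\in K_1(C^*_{\max}\cR).
\]
\end{thmintro}

The index then also vanishes in every quotient of $C^*_{\max}\cR$, so no choice of exotic completion helps. In particular, the higher index pairing with $c$ does not factor through the $K$-theory of any C*-completion. Together the two theorems show that a polynomial expression in cohomology classes always detects indices if and only if it involves no class of degree three or more (Corollary~\ref{cor_polynomials}).

We stress that Theorem~\ref{thm_main} is not a counterexample to the maximal strong Novikov conjecture for groups. Our relation is not constructed from a free action, and we do not know whether a free action can behave in this way. What follows for groups is that a proof in degree three must use something that is unavailable for measured equivalence relations.

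The closest earlier work is the counterexample of OpenAI \cite{OAImax} to rational injectivity of the maximal coarse assembly map. From it we take the idea of lifting the class of a torus by a Kazhdan projection, and of sliding the lift through a tower of congruence quotients. A product of a Bott class with a Kazhdan projection occurs already in the work of Higson, Lafforgue and Skandalis \cite[Sec.~5]{HLS}, where it yields a kernel for reduced assembly. The class in \cite{OAImax} is shown to be non-trivial by an integral argument, namely by the divisibility of a class of degree two by growing powers of two. In Theorem~\ref{thm_main} the class is detected by a real cocycle and a finite invariant measure, and by Theorem~\ref{thm_positive} classes of degree two cannot do this. We use instead a group in which the volume form of the torus becomes exact, and a self-similar tower, in the spirit of \cite{Nek}, whose total measure is finite.

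The analytic input is the following transfer principle. It is proved in Section~\ref{sec_kazhdan}, and everything that we use from that section is listed in Properties~\ref{properties}.

\begin{thmintro}\label{thm_transfer}
Let $\pi\colon E\to\IZ^d$ be a surjective homomorphism whose kernel has property \textup{(T)}. Each subgroup $F\le E$ of finite index carries a canonical lift $\kappa_F\in K_d(C^*_{\max}F)$ of the Bott class of $\pi(F)$, and these lifts have the following property.

Let $\rho\colon C^*_{\max}E\to A$ be a $^*$-homomorphism. Let $f\in A$ be a projection which commutes with $\rho(F)$ and satisfies $f\le\rho(1)=\sum_{gF\in E/F}\rho(g)f\rho(g)^*$. Define $\rho_F\colon C^*_{\max}F\to A$ by $\rho_F(a)=\rho(a)f$. Then
\[
\rho_*(\kappa_E)=(\rho_F)_*(\kappa_F)\in K_d(A).
\]
\end{thmintro}

\section{Kazhdan projections and Bott classes}\label{sec_kazhdan}

All group C*-algebras in this section are maximal, and we omit the subscript. For a subgroup $F\le E$ we regard $C^*F$ as a subalgebra of $C^*E$. We write $\IE_F\colon C^*E\to C^*F$ for the conditional expectation which kills the group elements outside $F$.

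\subsection{Transfer principle for Kazhdan projections}

Let $L\le\IZ^d$ have finite index. The ring $K_*(C^*L)$ is naturally the exterior algebra of $L$. The \emph{Bott class} is
\[
\beta_L=[e_1]\times\cdots\times[e_d]\in K_d(C^*L),
\]
where $e_1,\ldots,e_d$ is any positively oriented basis of $L$. Up to a sign, it is the image of the fundamental class of the torus $BL$ under the assembly map.

If $L'\le L$ has finite index and $v_1,\ldots,v_l$ represent $L/L'$, then
\[
\tr\colon C^*L\to M_l(C^*L'),\qquad\tr(a)=\big(\IE_{L'}(v_i^{-1}av_j)\big)_{i,j},
\]
is a $^*$-homomorphism. Up to unitary conjugation it is independent of the representatives.

\begin{lem}\label{lem_lattices}
We have $\tr_*(\beta_L)=\beta_{L'}$.
\end{lem}

\begin{proof}
There is a positively oriented basis $(e_i)$ of $L$ such that $L'$ has a basis $(n_ie_i)$ with all $n_i>0$. Then $\tr$ is a tensor product of $d$ maps of the same kind, so we may assume that $d=1$. In this case the generator of $L$ is sent to a cyclic permutation matrix in which one entry is replaced by the generator of $L'$. This matrix represents $\beta_{L'}$.
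\end{proof}

Now let $\pi\colon E\to\IZ^d$ be as in Theorem~\ref{thm_transfer}, with kernel $\Lambda$, and let $F\le E$ have finite index. The group $\Lambda_F=\Lambda\cap F$ has property (T). Hence there is a \emph{Kazhdan projection} $p_F\in C^*\Lambda_F$, which acts in every unitary representation as the orthogonal projection onto the invariant vectors \cite{AW}.

Since $\Lambda_F$ is normal in $F$, the projection $p_F$ is central in $C^*F$. The representations of $F$ in which $p_F$ acts as the identity are exactly those which factor through $\pi(F)$. So $\pi$ maps $p_FC^*F$ isomorphically onto $C^*\pi(F)$, and the inverse is the $^*$-homomorphism
\[
s_F\colon C^*\pi(F)\to C^*F,\qquad s_F(\pi(g))=p_Fg.
\]

\begin{defn}
We put $\kappa_F\coloneqq(s_F)_*\beta_{\pi(F)}\in K_d(C^*F)$.
\end{defn}

Two facts are immediate from the definition. First, $\pi_*\kappa_F=\beta_{\pi(F)}$. Second, if $\varphi\colon E\to F$ is an isomorphism with $\pi\circ\varphi=t\pi$ for some $t>0$, then $\varphi_*\kappa_E=\kappa_F$.

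\begin{lem}\label{lem_expectation}
Let $k=[\Lambda:\Lambda_F]$. For all $a\in C^*\IZ^d$ we have $k\,\IE_F(s_E(a))=s_F(\IE_{\pi(F)}(a))$.
\end{lem}

\begin{proof}
Let $a_1=1,a_2,\ldots,a_k$ represent $\Lambda/\Lambda_F$. In any representation of $\Lambda$ the operator $\frac1k\sum_ia_ip_F$ takes values in the invariant vectors and fixes them. It also preserves their orthogonal complement, so it vanishes there. Hence it equals $p_E$, and therefore $\IE_F(p_E)=\frac1kp_F$.

It suffices to check the claim for $a=\pi(g)$. If $\pi(g)\in\pi(F)$, we may take $g\in F$, and both sides equal $p_Fg$. Otherwise $\Lambda g$ is disjoint from $F$, and both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transfer}]
The projections $\rho(g)f\rho(g)^*$, $gF\in E/F$, add up to a projection, so they are pairwise orthogonal. This gives
\begin{equation}\label{eq_compression}
f\rho(a)f=\rho_F(\IE_F(a))\qquad\text{for all }a\in C^*E.
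\end{equation}
Choose $g_1,\ldots,g_l\in E$ whose images represent $\IZ^d/\pi(F)$, and consider the row
\[
T=(T_1,\ldots,T_l),\qquad T_j=\sqrt k\,\rho(p_Eg_j)f.
\]
With $a_i$ as in the previous proof, the products $g_ja_i$ represent $E/F$, and $p_Eg_ja_i=p_Eg_j$. Therefore
\[
TT^*=\sum_{i,j}\rho(p_E)\,\rho(g_ja_i)f\rho(g_ja_i)^*\,\rho(p_E)=\rho(p_E).
\]
By \eqref{eq_compression} and Lemma~\ref{lem_expectation} we have, for $a\in C^*\IZ^d$,
\[
T_i^*\rho(s_E(a))T_j=k\,\rho_F\big(\IE_F(g_i^{-1}s_E(a)g_j)\big)=(\rho_F\circ s_F)\big(\tr(a)_{i,j}\big).
\]
So the partial isometry $T$ conjugates $\rho\circ s_E$ to $M_l(\rho_F\circ s_F)\circ\tr$. We evaluate both maps on $\beta_{\IZ^d}$ and apply Lemma~\ref{lem_lattices}.
\end{proof}

\subsection{A Kazhdan extension in which the volume form is exact}

Let $\bU$ be the set $\IQ^{13}$, with points $(x,\xi,\eta,\zeta,w)$, where $x,\xi,\eta,\zeta\in\IQ^3$ and $w\in\IQ$. We define the product of $(x,\xi,\eta,\zeta,w)$ and $(x',\xi',\eta',\zeta',w')$ to be
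\begin{equation}\label{eq_law}
(x+x',\ \xi+\xi',\ \eta+\eta',\ \zeta+\zeta'+x_3\xi',\ w+w'+x_1x_2'+\xi\cdot\eta').
\end{equation}
The correction terms are bilinear, so $\bU$ is a central extension of $\IQ^9$ by $\IQ^4$. The group $S=\SL_3(\IZ[1/2])$ acts on $\bU$ by the automorphisms
\[
s(x,\xi,\eta,\zeta,w)=(x,\ s\xi,\ (s^{-1})^{\mathsf T}\eta,\ s\zeta,\ w).
\]
We put $\bE=\bU\rtimes S$ and let $\pi\colon\bE\to\IQ^3$ be the homomorphism given by the coordinate $x$.

The element $g=(u,s)\in\bE$ acts on $\bU$ by $g\cdot u'=u\,s(u')$. By \eqref{eq_law} this is an affine map with rational coefficients, and we extend it to $\IR^{13}$. On the coordinate $x$ it is the translation by $\pi(g)$.

\begin{lem}\label{lem_form}
The $2$-form
\[
\theta=dx_3\wedge(dw-x_1\,dx_2-\xi\cdot d\eta)+\sum_{i=1}^3(d\zeta_i-x_3\,d\xi_i)\wedge d\eta_i
\]
on $\IR^{13}$ is $\bE$-invariant and satisfies $d\theta=dx_1\wedge dx_2\wedge dx_3$.
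\end{lem}

\begin{proof}
By \eqref{eq_law} the forms $dx_3$, $d\eta_i$, $d\zeta_i-x_3\,d\xi_i$ and $dw-x_1\,dx_2-\xi\cdot d\eta$ are invariant under left translations. The group $S$ fixes the first summand of $\theta$. It also fixes the second, which pairs a vector with a covector. Finally, the differentials of the two summands are
\[
dx_1\wedge dx_2\wedge dx_3+\sum_idx_3\wedge d\xi_i\wedge d\eta_i\qquad\text{and}\qquad-\sum_idx_3\wedge d\xi_i\wedge d\eta_i.\qedhere
\]
\end{proof}

Let $U\le\bU$ be the subgroup defined by $x\in\IZ^3$ and by the condition that the other ten coordinates lie in $\IZ[1/2]$. We put
\[
E=U\rtimes S,\qquad\Lambda=E\cap\ker\pi.
\]

\begin{lem}\label{lem_T}
The group $\Lambda$ has property \textup{(T)}.
\end{lem}

\begin{proof}
The group $\IZ[1/2]^3\rtimes S$ is a lattice in the product of the groups $K^3\rtimes\SL_3(K)$ for $K=\IR$ and $K=\IQ_2$. So it has property (T) \cite[Cor.~1.4.16 and Sec.~1.7]{BHV}.

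Each of the coordinates $\xi$, $\eta$ and $\zeta$ generates, together with $S$, a copy of this group inside $\Lambda$. The commutator of $\xi$ and $\eta$ is the central element with $w=\xi\cdot\eta$. Hence every element of $\Lambda$ is a product of at most eight elements from these three subgroups. It follows that every affine isometric action of $\Lambda$ on a Hilbert space has bounded orbits. For countable groups this is equivalent to property (T) \cite[Thm.~2.12.4]{BHV}.
\end{proof}

\begin{rem}
The two lemmas have no common analogue in degree two. If $E\to\IZ^d$ is a surjection whose kernel $\Lambda$ has property (T), then $H^1(\Lambda;\IR)=0$. By the five-term exact sequence, $H^2(\IZ^d;\IR)\to H^2(E;\IR)$ is then injective.
\end{rem}

\subsection{Dilations and fixed points}

For $t\in\IQ_{>0}$ let $\delta_t$ multiply $x,\xi,\eta$ by $t$ and $\zeta,w$ by $t^2$. This is an automorphism of $\bU$ which commutes with $S$. We extend it to $\bE$ by the identity on $S$, so that $\delta_t(g)\cdot\delta_t(u)=\delta_t(g\cdot u)$.

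The dilations by $2$ and by $3$ map $E$ into itself. The first is bijective on $\Lambda$, because $2$ is a unit of $\IZ[1/2]$. Counting coordinates we get
\begin{equation}\label{eq_indices}
[E:\delta_{2^{10}}E]=2^{30},\qquad[E:\delta_3E]=3^9\cdot9^4=3^{17}<2^{30}.
\end{equation}
We fix the notation
\[
\delta=\delta_{2^{10}/3},\qquad E_n=\delta^n(E),\qquad\Theta_n=E_nE/E\subset\bE/E\qquad(n\ge0).
\]

\begin{lem}\label{lem_fixed}
For every finite set $B\subset\bE$ there is $n_0$ such that the following holds for all $n\ge n_0$ and all $\vartheta\in\Theta_n$. Those elements of $\delta^n(B)$ which fix $\vartheta$ have a common fixed point in $\IQ^{13}$.
\end{lem}

\begin{proof}
Write $\vartheta=\delta^n(u)E$ with $u\in U$. If $\delta^n(b)$ fixes $\vartheta$, then $u^{-1}bu\in\delta^{-n}(E)$. The $\bU$-component of this element is $u^{-1}(b\cdot u)$. Since $U\subset\IZ_3^{13}$ and $\delta^{-n}(U)\subset3^n\IZ_3^{13}$, formula \eqref{eq_law} gives
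\begin{equation}\label{eq_congruence}
b\cdot u-u\in3^n\IZ_3^{13}.
\end{equation}

Let $B'\subset B$, and suppose that for infinitely many $n$ some $u\in U$ satisfies \eqref{eq_congruence} for all $b\in B'$. By compactness, $B'$ has a common fixed point in $\IZ_3^{13}$. The fixed point equations are linear with rational coefficients, so they also have a solution $v\in\IQ^{13}$. Then $\delta^n(B')$ fixes $\delta^n(v)$ for every $n$. There are only finitely many subsets $B'$, so we may choose $n_0$ larger than every $n$ that occurs for the remaining ones.
\end{proof}

\section{Application to the strong Novikov conjecture}

We prove Theorem~\ref{thm_positive} in Section~\ref{subsec_positive}. The relation of Theorem~\ref{thm_main} is constructed in Section~\ref{subsec_relation}, and the index is shown to vanish in Section~\ref{subsec_vanishing}. The cocycle is treated separately in Section~\ref{subsec_cocycle}.

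\subsection{The argument of Hanke and Schick for equivalence relations}\label{subsec_positive}

We will take products with the orbit relation $\cO$ of the odometer action of $\IZ$ on $\IZ_2$, equipped with Haar measure. It carries the $1$-cocycle $\epsilon(y_0,y_1)=y_0-y_1$, which pulls back to the generator of $H^1(\IZ;\IZ)$.

Passing from $(\cR,\Gamma,h)$ to $(\cR\times\cO^j,\Gamma\times\IZ^j,h\times[T^j])$ replaces the index by an exterior product. So the index vanishes after this passage if it vanished before. By Fubini's theorem, the pairing of $c\times\epsilon_1\times\cdots\times\epsilon_j$ with the new class equals, up to sign, the pairing of $c$ with $h$.

\begin{proof}[Proof of Theorem~\ref{thm_positive}]
After replacing $h$ by a multiple, we assume that $\ind_\rho(h)=0$. We will show that $\langle\rho^*c,\ch(h)\rangle=0$ for every finite invariant measure $m$ and every product $c$ of classes of degree at most two.

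A factor of degree zero is a linear combination of indicator functions of invariant clopen sets, and can be absorbed into the measure. A factor $a$ of degree one is turned into the class $a\times\epsilon$ of degree two by passing to $\cR\times\cO$. Products of classes of degree two are linear combinations of powers. So we may assume that $h\in K_0(B\Gamma)$ and $c=\omega^n$, where $\omega$ is an alternating $2$-cocycle.

\emph{The twisted algebras.} We equip $C_c([0,1]\times\cR)$ with the product
\[
(a*b)(t,y_0,y_2)=\sum_{y_1}a(t,y_0,y_1)\,b(t,y_1,y_2)\,e^{it\omega(y_0,y_1,y_2)}
\]
and the usual involution. Its enveloping C*-algebra $\mathcal A$ is a $C[0,1]$-algebra. Each fibre $\mathcal A_t$ has the trace $\tau_t(a)=\int a(t,y,y)\,dm(y)$. By the universal property, $\mathcal A_0=C^*_{\max}\cR$, and this fibre is the direct limit of the restrictions of $\mathcal A$ to the intervals $[0,t]$ as $t\to0$. Hence a class in $K_0(\mathcal A)$ which vanishes at $0$ vanishes at every small $t$.

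\emph{The bundle.} Represent $h$ by a closed spin$^c$ manifold $N$ of even dimension, a vector bundle on $N$ and a map $N\to B\Gamma$ \cite{BD}. Choose a finite good cover $(O_i)$ of $N$, transition elements $g_{ij}\in\Gamma$ for the associated $\Gamma$-cover, and a subordinate smooth partition of unity $(\chi_i)$. Over a point of $N$, consider the families $(y_i)$ in $Y$ with $y_i=\rho(g_{ij})y_j$, where the indices run over the sets $O_i$ containing that point. Put $\omega_{ijk}=\omega(y_i,y_j,y_k)$.

Let $\Phi_{ij}\colon O_i\cap O_j\to\mathcal A$ take as its value the function which is supported on the pairs $(y_i,y_j)$ and equals $\exp(-it\sum_k\chi_k\omega_{kij})$ there. The cocycle identity gives $\Phi_{ij}*\Phi_{jl}=\Phi_{il}$. So the $\Phi_{ij}$ are the unitary transition functions of a bundle of free $\mathcal A$-modules of rank one. At $t=0$ this bundle is induced by $\rho$ from the Mishchenko--Fomenko bundle.

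The $C(Y)$-valued forms $a_i=it\sum_{k,l}\omega_{ikl}\,\chi_k\,d\chi_l$ satisfy
\[
a_j-a_i=-it\sum_l\omega_{ijl}\,d\chi_l=\Phi_{ij}^{-1}d\Phi_{ij},
\]
so they define a connection. Its curvature is $it\Omega$, where $\Omega=\sum_{k,l}\omega_{ikl}\,d\chi_k\wedge d\chi_l$. By the cocycle identity $\Omega$ is independent of $i$, and therefore
\[
\Omega^n=\sum\omega^n(y_{i_0},\ldots,y_{i_{2n}})\,\chi_{i_0}\,d\chi_{i_1}\wedge\cdots\wedge d\chi_{i_{2n}}.
\]
Thus $\tau_t(\Omega^n)$ is the standard de Rham representative of the pull-back of $\rho^*(\omega^n)$ to $N$.

\emph{The index.} Let $z\in K_0(\mathcal A)$ be the index of the Dirac operator of the cycle $h$, twisted by this bundle. The index theorem for C*-algebras with a trace \cite[Sec.~6]{Schick} computes $\tau_t(z_t)$ by the Atiyah--Singer formula, with the Chern character form of the twisting bundle evaluated by $\tau_t$. This gives
\[
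\tau_t(z_t)=\sum_n\frac1{n!}\Big(\frac{\pm t}{2\pi}\Big)^n\big\langle\rho^*(\omega^n),\ch(h)\big\rangle.
\]
We have $z_0=\ind_\rho(h)=0$. So this polynomial vanishes for all small $t$, and hence all its coefficients vanish.
\end{proof}

\subsection{Construction of the equivalence relation}\label{subsec_relation}

We collect what is needed from Section~\ref{sec_kazhdan}.

\begin{properties}\label{properties}\mbox{}
\begin{enumerate}
\item\label{P_kappa} There is a class $\kappa=\kappa_E\in K_1(C^*_{\max}E)$ with $\pi_*\kappa=\beta_{\IZ^3}$. For $t\in\{3,2^{10}\}$ the isomorphism $\delta_t\colon E\to\delta_tE$ sends it to $\kappa_{\delta_tE}$, and the transfer principle (Theorem~\ref{thm_transfer}) applies. This follows from Lemma~\ref{lem_T}.
\item\label{P_indices} The subgroups $\delta_{2^{10}}E$ and $\delta_3E$ have indices $2^{30}$ and $3^{17}$ in $E$, and $\delta_{2^{10}}E$ contains $\Lambda$. See \eqref{eq_indices}.
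\item\label{P_form} The countable group $\bE$ acts on $\IR^{13}$ by rational affine maps. It preserves a $2$-form $\theta$ with $d\theta=dx_1\wedge dx_2\wedge dx_3$, and it translates $x$ by $\pi$. See Lemma~\ref{lem_form}.
\item\label{P_fixed} For $B\subset\bE$ finite and $n$ large, the elements of $\delta^n(B)$ which fix a given point of $\Theta_n$ have a common fixed point in $\IQ^{13}$. This is Lemma~\ref{lem_fixed}.
\end{enumerate}
\end{properties}

Let $\bE$ act on $X=\bE/E\times\IQ_2^3$ by $g(\vartheta,a)=(g\vartheta,a+\pi(g))$. This action preserves the product of counting measure and Haar measure, where we give $\IZ_2^3$ mass one. We define compact open subsets of $X$ and subgroups of $\bE$ by
\begin{gather*}
X_n=\Theta_n\times2^{10n}\IZ_2^3,\qquad W_n=\Theta_n\times2^{10(n+1)}\IZ_2^3,\\
F_n=\delta^n(\delta_{2^{10}}E)=\delta^{n+1}(\delta_3E).
\end{gather*}
Thus $F_n$ has index $2^{30}$ in $E_n$ and index $3^{17}$ in $E_{n+1}$.

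\begin{lem}\label{lem_induced}
The set $X_n$ is $E_n$-invariant and has measure $q^n$, where $q=3^{17}/2^{30}<1$. The set $W_n$ is $F_n$-invariant, and
\[
X_n=\bigsqcup_{gF_n\in E_n/F_n}gW_n,\qquad X_{n+1}=\bigsqcup_{gF_n\in E_{n+1}/F_n}gW_n.
\]
\end{lem}

\begin{proof}
The group $\pi(E_n)=2^{10n}3^{-n}\IZ^3$ is contained in $2^{10n}\IZ_2^3$, and $\pi(F_n)$ is contained in $2^{10(n+1)}\IZ_2^3$. This gives both invariance statements.

Comparing coordinates, we see that the stabiliser in $E_n$ of the base point of $\Theta_n$ is $E_n\cap E=\delta_{2^{10n}}E$. It has index $3^{17n}$ in $E_n$, which gives the measure of $X_n$.

The map $\pi$ induces a bijection from $E_n/F_n$ to $2^{10n}\IZ_2^3/2^{10(n+1)}\IZ_2^3$. This proves the first decomposition.

The indices of $F_n$ and of $E_n\cap E$ in $E_n$ are coprime, so $F_n$ acts transitively on $\Theta_n$. Moreover $F_n$ contains $E_{n+1}\cap E$. Hence $\Theta_{n+1}$ is the disjoint union of the sets $g\Theta_n$ for $gF_n\in E_{n+1}/F_n$. This proves the second decomposition.
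\end{proof}

Let $Y_n=\{n\}\times X_n$, and let $Y^\circ$ be the topological disjoint union of the $Y_n$, $n\ge0$. We call $n$ the \emph{level} of a point of $Y_n$. By Lemma~\ref{lem_induced} the total measure of $Y^\circ$ is finite. We normalise it to a probability measure $m$, so that $m(Y_0)=1-q$.

Put $W=\bigsqcup_n\{n\}\times W_n$. We define an action $\rho$ of $E$ on $Y^\circ$ and a map $V\colon W\to Y^\circ$ by
\[
\rho(g)(n,x)=(n,\delta^n(g)x),\qquad V(n,x)=(n+1,x).
\]
These maps preserve $m$. The two descriptions of $F_n$ give
\begin{equation}\label{eq_intertwine}
V\circ\rho(\delta_{2^{10}}g)=\rho(\delta_3g)\circ V\quad\text{on }W,\qquad g\in E.
\end{equation}

Let $\Sigma$ be the countable inverse monoid of partial homeomorphisms generated by $\rho(E)$ and $V$. Every $\sigma\in\Sigma$ has clopen domain and range. On its domain it is given by
\begin{equation}\label{eq_sigma}
\sigma(n,x)=(n+j_\sigma,\delta^n(g_\sigma)x)
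\end{equation}
for some $j_\sigma\in\IZ$ and $g_\sigma\in\bE$ which do not depend on $n$. An element of $\bE$ which fixes one point $(\vartheta,a)$ fixes all of $\{\vartheta\}\times\IQ_2^3$. Hence $\Fix(\sigma)$ is clopen.

\begin{lem}\label{lem_compactify}
There is a Cantor set $Y$, containing $Y^\circ$ as a dense open subset, with the following properties. Every $\sigma\in\Sigma$ extends to a homeomorphism $\bar\sigma$ between the closures of its domain and range. These closures are clopen, and so is $\Fix(\bar\sigma)$.
\end{lem}

\begin{proof}
Let $\sigma\in\Sigma$ and $D=\dom(\sigma)\setminus\Fix(\sigma)$. We first colour $Y^\circ$ continuously with three colours, so that $y$ and $\sigma y$ have different colours for all $y\in D$. Partition $Y^\circ$ into compact open sets $O_1,O_2,\ldots$ with $\sigma(O_j\cap D)\cap O_j=\emptyset$. Going through these sets in order, give each $y\in O_j$ the first colour which has not yet been given to $\sigma y$ or $\sigma^{-1}y$. This colouring is locally constant and has the required property.

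Let $\mathcal B$ be the smallest Boolean algebra of subsets of $Y^\circ$ such that:
\begin{itemize}
\item it contains all compact open sets;
\item it contains the domain, the fixed set and the three colour classes of every $\sigma\in\Sigma$;
\item it is stable under $B\mapsto\sigma(B\cap\dom\sigma)$ for every $\sigma\in\Sigma$.
\end{itemize}
Then $\mathcal B$ is countable and consists of clopen sets. Its Stone space $Y$ contains $Y^\circ$ as a dense open subset and has no isolated points, so it is a Cantor set. The extensions $\bar\sigma$ exist because $\mathcal B$ is stable under $\Sigma$.

The map $\bar\sigma$ fixes the closure of $\Fix(\sigma)$ pointwise. On the closure of $D$ it changes the colour of every point. So $\Fix(\bar\sigma)$ is the closure of $\Fix(\sigma)$, which is clopen.
\end{proof}

From now on we omit the bars. Let $\cR$ be the union of the graphs $\{(\sigma y,y)\colon y\in\dom\sigma\}$ for $\sigma\in\Sigma$. Any two elements of $\Sigma$ agree on a clopen set, by Lemma~\ref{lem_compactify}. So $\cR$ has a topology in which each graph is compact, open and homeomorphic to the domain of $\sigma$. With this topology $\cR$ is a second countable \'etale equivalence relation. The set $Y^\circ$ is invariant, and $m$, extended by zero, is an invariant probability measure of full support.

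On $Y_0\cong\IZ_2^3$ the group $E$ acts through $\pi$ by translations. We define
\[
\iota\colon\IZ^3\to[[\cR]]
\]
to be this action on $Y_0$ and the trivial action on $Y\setminus Y_0$.

\subsection{Incorporating the transfer principle}\label{subsec_vanishing}

\begin{prop}\label{prop_vanishing}
We have $\iota_*(\beta_{\IZ^3})=0$ in $K_1(C^*_{\max}\cR)$.
\end{prop}

\begin{proof}
Put $A=C^*_{\max}\cR$. The indicator function of the graph of $\sigma\in\Sigma$ is a partial isometry in $A$, which we also denote by $\sigma$. In this way $\rho$ becomes a unital $^*$-homomorphism $C^*_{\max}E\to A$.

Let $e$ be the indicator function of $Y_0$. It commutes with $\rho(E)$, so $\rho$ is the orthogonal sum of $\rho_0=e\rho$ and $\rho_+=(1-e)\rho$. Put $f=V^*V$ and $f_+=VV^*$. These are the indicator functions of the closures of $W$ and $V(W)$.

The automorphism $\delta^n$ identifies $E/\delta_{2^{10}}E$ with $E_n/F_n$, and $\delta^{n+1}$ identifies $E/\delta_3E$ with $E_{n+1}/F_n$. So Lemma~\ref{lem_induced} shows that $f$ commutes with $\rho(\delta_{2^{10}}E)$, that $f_+$ commutes with $\rho(\delta_3E)$, and that
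\[
\sum_{g\in E/\delta_{2^{10}}E}\rho(g)f\rho(g)^*=1,\qquad\sum_{g\in E/\delta_3E}\rho(g)f_+\rho(g)^*=1-e.
\]
Indeed, these are identities between continuous functions on $Y$, and they hold on the dense subset $Y^\circ$.

Define $^*$-homomorphisms $\psi,\psi_+\colon C^*_{\max}E\to A$ by
\[
\psi(g)=\rho(\delta_{2^{10}}g)f,\qquad\psi_+(g)=\rho(\delta_3g)f_+.
\]
We apply the transfer principle twice (Property~\ref{properties}.\ref{P_kappa}) and obtain
\[
\rho_*(\kappa)=\psi_*(\kappa),\qquad(\rho_+)_*(\kappa)=(\psi_+)_*(\kappa).
\]
By \eqref{eq_intertwine} the partial isometry $V$ conjugates $\psi$ to $\psi_+$. Hence $\rho_*(\kappa)=(\rho_+)_*(\kappa)$, and so $(\rho_0)_*(\kappa)=0$.

Now $\rho_0=(e\iota)\circ\pi$ and $\pi_*\kappa=\beta_{\IZ^3}$. Therefore $(e\iota)_*\beta_{\IZ^3}=0$. The remaining summand $(1-e)\iota$ factors through $\IC$, and $K_1(\IC)=0$.
\end{proof}

The other half of Theorem~\ref{thm_main} is the following statement. We postpone its proof to Section~\ref{subsec_cocycle}.

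\begin{prop}\label{prop_cocycle}
There is a locally constant $3$-cocycle $c$ on $\cR$ such that $\iota^*c$ represents $1-q$ times the volume class of $\IZ^3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $h$ be the exterior product of the fundamental classes of three circles. Then $\ch(h)$ is, up to sign, the fundamental homology class of the torus. By Proposition~\ref{prop_cocycle} we have $\langle\iota^*c,\ch(h)\rangle=\pm(1-q)\neq0$. The assembly map sends $h$ to $\pm\beta_{\IZ^3}$, so $\ind_\iota(h)=0$ by Proposition~\ref{prop_vanishing}.
\end{proof}

Let $P$ be an element of the free graded commutative real algebra on variables $t_1,\ldots,t_r$ of positive degrees $d_1,\ldots,d_r$. We say that $P$ \emph{detects indices} if the conclusion of Theorem~\ref{thm_positive} holds with $P(c_1,\ldots,c_r)$ in place of $c$, for all $(\cR,m)$, $\rho$ and $h$, and all classes $c_i\in H^{d_i}(\cR)$.

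\begin{cor}\label{cor_polynomials}
The element $P$ detects indices if and only if no variable of degree at least three occurs in it.
\end{cor}

\begin{proof}
One implication is Theorem~\ref{thm_positive}. For the other, let $t_1^{e_1}\cdots t_r^{e_r}$ be a monomial of $P$ with $d_1\ge3$ and $e_1\ge1$. Put $j=\sum_ie_id_i-3$, and take the product of the example of Theorem~\ref{thm_main} with $\cO^j$. The index of $h\times[T^j]$ vanishes.

Divide the odd classes $c,\epsilon_1,\ldots,\epsilon_j$ into blocks, with $e_i$ blocks of total degree $d_i$ for each $i$, putting $c$ in a block that belongs to $i=1$. Let $c_i$ be the sum, over the blocks belonging to $i$, of the product of the classes in the block. Each such product has square zero. So the chosen monomial is the only one of total degree $j+3$ which does not vanish at $(c_1,\ldots,c_r)$. Its value is $\pm\prod_ie_i!$ times $c\,\epsilon_1\cdots\epsilon_j$, and this class pairs non-trivially with $h\times[T^j]$.
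\end{proof}

\subsection{Continuity of the cocycle}\label{subsec_cocycle}

Let us first explain the difficulty. On $Y^\circ$ the volume form $dx_1\wedge dx_2\wedge dx_3$ gives an obvious cocycle. At level $n$, however, the element $\rho(g)$ moves the coordinate $x$ by $(2^{10}/3)^n\pi(g)$. So this cocycle is unbounded on compact subsets of $\cR^{(3)}$, and it does not extend to $Y$. We will correct it by a coboundary made from $\theta$. The action of $\bE$ on $X$ is not free, and Property~\ref{properties}.\ref{P_fixed} is what makes the correction work nevertheless.

Enumerate the countable group $\bE$, and let $B_k$ be the set of its first $k$ elements. For each $n$ let $k(n)$ be the largest $k\le n$ such that the conclusion of Property~\ref{properties}.\ref{P_fixed} holds for $B_k$ and this $n$. Then $k(n)\to\infty$. For $y=(n,\vartheta,a)\in Y^\circ$ choose a point $v(y)\in\IQ^{13}$, depending only on $(n,\vartheta)$, such that
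\begin{equation}\label{eq_basepoint}
g\cdot v(y)=v(y)\qquad\text{for all }g\in\delta^n(B_{k(n)})\text{ with }g\vartheta=\vartheta.
\end{equation}

Let $y=(n,\vartheta,a)$ and $y'=(n',\vartheta',a')$ be equivalent points of $Y^\circ$. By \eqref{eq_sigma} there are elements $g\in\bE$ with $g(\vartheta',a')=(\vartheta,a)$. Let $g(y,y')$ be the one for which $\delta^{-n'}(g)$ comes first in the enumeration. It depends only on $n'$, $\vartheta$, $\vartheta'$ and $a-a'\in\IQ^3$, so it is locally constant on $\cR|_{Y^\circ}$. We put
\[
P(y,y')=g(y,y')\cdot v(y')\in\IQ^{13}.
\]

Write $[P_0,\ldots,P_k]$ for the oriented affine simplex with vertices $P_0,\ldots,P_k$. For equivalent points $y_0,\ldots,y_3$ of $Y^\circ$ we abbreviate $P_{ij}=P(y_i,y_j)$ and define the locally constant cochains
\[
\phi(y_0,y_1,y_2)=\int_{[P_{00},P_{01},P_{02}]}\theta,\qquad\nu(y_0,y_1,y_2,y_3)=\int_{[P_{00},P_{01},P_{02},P_{03}]}dx_1\wedge dx_2\wedge dx_3.
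\]
The $x$-coordinate of $P(y,y')$ is $x(v(y'))+a-a'$. So replacing $y$ by an equivalent point translates the $x$-coordinates of all the points $P(y,y')$ by one and the same vector. Translations preserve volume, and it follows from Stokes' theorem that $\nu$ is a cocycle. We define
\[
c=\nu-\mathrm{d}\phi\quad\text{on }(\cR|_{Y^\circ})^{(3)},
\]
and $c=0$ on the rest of $\cR^{(3)}$. Since $Y^\circ$ is invariant, $c$ satisfies the cocycle identity everywhere.

\begin{lem}\label{lem_support}
For every compact set $\mathcal K\subset\cR^{(3)}$ there is $n_1$ such that $c(y_0,\ldots,y_3)=0$ whenever $(y_0,\ldots,y_3)\in\mathcal K$ and $y_0\in Y^\circ$ has level at least $n_1$.
\end{lem}

\begin{proof}
By Property~\ref{properties}.\ref{P_form} and Stokes' theorem, $\nu(y_0,\ldots,y_3)$ is the integral of $\theta$ over the boundary of $[P_{00},P_{01},P_{02},P_{03}]$. The three faces containing $P_{00}$ cancel against three of the four terms of $\mathrm{d}\phi$. What remains is
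\begin{equation}\label{eq_c}
c(y_0,y_1,y_2,y_3)=\int_{[P_{01},P_{02},P_{03}]}\theta-\int_{[P_{11},P_{12},P_{13}]}\theta.
\end{equation}
The element $g(y_0,y_1)$ is an affine map preserving $\theta$. So \eqref{eq_c} vanishes as soon as $g(y_0,y_1)\cdot P_{1j}=P_{0j}$ for $j=1,2,3$. This condition says that
\[
h_j=g(y_0,y_j)^{-1}\,g(y_0,y_1)\,g(y_1,y_j)
\]
fixes $v(y_j)$. Write $y_j=(l_j,\vartheta_j,a_j)$. By construction $h_j$ fixes $\vartheta_j$.

For tuples in $\mathcal K$, all pairs $(y_i,y_j)$ lie in the graphs of finitely many $\sigma\in\Sigma$. By \eqref{eq_sigma} the differences $l_i-l_j$ are bounded. By \eqref{eq_sigma} and the minimal choice of $g(y_i,y_j)$, the elements $\delta^{-l_j}(g(y_i,y_j))$ lie in a fixed finite set. Hence there is $k$, depending only on $\mathcal K$, with $\delta^{-l_j}(h_j)\in B_k$ for all $j$. If $l_0$ is large enough, then $k(l_j)\ge k$ for all $j$, and $h_j$ fixes $v(y_j)$ by \eqref{eq_basepoint}.
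\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cocycle}]
Let $\mathcal K\subset\cR^{(3)}$ be compact and open. By Lemma~\ref{lem_support}, $c|_{\mathcal K}$ vanishes outside the clopen set on which $y_0\in Y_0\cup\cdots\cup Y_{n_1}$. On this set it is locally constant. So $c$ is a locally constant cocycle on $\cR$.

It remains to compute $\iota^*c$. A point $y\notin Y_0$ is fixed by $\iota$, and $c(y,y,y,y)=0$ by \eqref{eq_c} or by definition. So only $Y_0$ contributes. There $\mathrm{d}\phi$ contributes a coboundary on $\IZ^3$.

The function $v$ is constant on $Y_0$. For $y\in Y_0$, $u_0,\ldots,u_3\in\IZ^3$ and $y_j=\iota(u_j)^{-1}y$, the $x$-coordinate of $P_{0j}$ is therefore a fixed vector plus $u_j-u_0$. Hence
\[
\nu(y_0,\ldots,y_3)=\tfrac16\det(u_1-u_0,\,u_2-u_0,\,u_3-u_0).
\]
This is the standard cocycle for the volume class of $\IZ^3$. Integration over $Y_0$ multiplies it by $m(Y_0)=1-q$.
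\end{proof}

\begin{rem}
By Lemma~\ref{lem_induced} every orbit in $Y^\circ$ meets $Y_0$, and $\cR|_{Y_0}$ is the orbit relation of the dyadic odometer of $\IZ^3$. So the relation is amenable away from the null set $Y\setminus Y^\circ$. The index is killed by the way in which the levels accumulate on this set.
\end{rem}

\begin{thebibliography}{ABES21}

\bibitem[ABES21]{ABES}
P.~Antonini, A.~Buss, A.~Engel, and T.~Siebenand, \emph{Strong Novikov conjecture for low degree cohomology and exotic group C*-algebras}, Trans. Amer. Math. Soc. \textbf{374} (2021), arXiv:1905.07730.

\bibitem[AW81]{AW}
C.~A. Akemann and M.~E. Walter, \emph{Unbounded negative definite functions}, Canad. J. Math. \textbf{33} (1981), 862--871.

\bibitem[BD82]{BD}
P.~Baum and R.~G. Douglas, \emph{$K$-homology and index theory}, Operator Algebras and Applications, Proc. Sympos. Pure Math., vol.~38, Amer. Math. Soc., 1982, pp.~117--173.

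\bibitem[BHV08]{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's Property (T)}, New Mathematical Monographs, vol.~11, Cambridge University Press, 2008.

\bibitem[CGM93]{CGM}
A.~Connes, M.~Gromov, and H.~Moscovici, \emph{Group cohomology with Lipschitz control and higher signatures}, Geom. Funct. Anal. \textbf{3} (1993), 1--78.

\bibitem[HLS02]{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem[HM06]{HM}
G.~Hjorth and M.~Molberg, \emph{Free continuous actions on zero-dimensional spaces}, Topology Appl. \textbf{153} (2006), 1116--1131.

\bibitem[HS08]{HS}
B.~Hanke and T.~Schick, \emph{The strong Novikov conjecture for low degree cohomology}, Geom. Dedicata \textbf{135} (2008), 119--127.

\bibitem[Mat03]{Mathai}
V.~Mathai, \emph{The Novikov conjecture for low degree cohomology classes}, Geom. Dedicata \textbf{99} (2003), 1--15.

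\bibitem[Nek05]{Nek}
V.~Nekrashevych, \emph{Self-Similar Groups}, Mathematical Surveys and Monographs, vol.~117, Amer. Math. Soc., 2005.

\bibitem[Ope26a]{OAIred}
OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26b]{OAImax}
OpenAI, \emph{Failure of rational injectivity for maximal coarse assembly}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem[Sch05]{Schick}
T.~Schick, \emph{$L^2$-index theorems, KK-theory, and connections}, New York J. Math. \textbf{11} (2005), 387--443.

\bibitem[Yu26]{Yu}
G.~Yu, \emph{Projections in reduced group C*-algebras with prescribed trace values in $(0,1)$}, preprint, 2026, arXiv:2610.35674.

\end{thebibliography}

\end{document}
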